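\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cc}{{\mathcal C}}
\newcommand{\ch}{{\mathcal H}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\kl}[2]{D\left(#1 \| #2\right)}

\title[The risk of log-additive models]{The Kullback-Leibler risk of log-additive models on arbitrary supports and in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
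We consider the estimation, in Kullback-Leibler divergence, of a density proportional to $\exp(\ell_1(x_1)+\dots+\ell_d(x_d))$ with respect to a known but arbitrary probability measure. For any classes of components bounded by one, we bound the minimax risk by a sum of univariate terms, with an absolute constant. The univariate term is a R\'enyi capacity of order $2d$. For the least favourable measure, the bound is sharp up to a factor $\log^{3/2}n$ for every convex symmetric class, uniformly in $d$. For H\"older components of regularity $r$ we find the exact order of this risk for all $n$ and $d$. It is the sum of the univariate rates if and only if $r>1/2$. A single estimator adapts to the unknown regularities and to the set of active components, and satisfies an oracle inequality with leading constant one.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the estimation, from $n$ independent observations, of a density of the form
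\begin{equation}\label{eq:model}
 f_\ell(x)=\exp\Big(\sum_{i=1}^d\ell_i(x_i)-\psi(\ell)\Big)
\end{equation}
with respect to a known probability measure $\mu$ on a product space. The function $\ell_i$ belongs to a class $\cl_i$, and $\psi(\ell)$ is the normalizing constant. If $\mu$ is a product measure, the problem splits into $d$ univariate ones. We ask what remains of this reduction when $\mu$ is arbitrary and $d$ is large.

A first example is the uniform measure on the simplex $\triangle=\{0\le x_1\le\dots\le x_d\le1\}$. It covers randomly truncated data and maximum entropy distributions of order statistics, see Butucea, Delmas, Dutfoy and Fischer \cite{BDDF}. A second example is a Gibbs density proportional to $\exp(\sum_i\ell_i(y_{A_i}))$, where the sets of variables $A_i$ overlap. It takes the form \eqref{eq:model} with $x_i=y_{A_i}$, and $\mu$ is then typically singular with respect to the product of its marginals.

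\bigskip

The principle that additive structure gives univariate rates is due to Stone \cite{St85,St94}. Extending the method of Barron and Sheu \cite{BS}, the authors of \cite{BDDF} obtain on the simplex the rate $\sum_in^{-2r_i/(2r_i+1)}$ in probability, adaptively, for Sobolev components of regularities $r_i>d$. Their dimension is fixed and their constants grow at least exponentially with it. Moreover, for $r>d$ the unstructured rate $n^{-2r/(2r+d)}$ is already faster than $n^{-2/3}$. The case where the structure matters most, fixed regularity and large $d$, is not covered.

General entropy bounds apply in this case. Covering each class of regularity $r$ in sup norm, the theorem of Yang and Barron \cite{YB} gives the risk bound $d^{(2r+2)/(2r+1)}n^{-2r/(2r+1)}$. We will see that this power of $d$ is never the right one. In additive regression, bounds that are linear in the number of components usually require a design close to a product measure, or a compatibility condition \cite{RWY,ST,TZ}. For balls of Hilbert spaces one can avoid such conditions by adding kernels, but this device does not extend to general classes. See also \cite{JMR} for additive regression in growing dimension, \cite{BB,Chen} for model selection in Hellinger distance, \cite{VTA} for Markov random fields, and \cite{CLMQZ} for Kullback-Leibler aggregation with unbounded density ratios.

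\bigskip

We show that for all $n$, $d$ and $\mu$, and all classes bounded by one, the minimax Kullback-Leibler risk is at most
\[
 \frac Cn\sum_{i=1}^d\big(1+\cc_{n,2d}(\cl_i)\big).
\]
Here $C$ is an absolute constant and $\cc_{n,\alpha}(\cl_i)$ is a R\'enyi capacity of order $\alpha$ of the \emph{univariate} model. The dependence between the coordinates enters only through the order $\alpha=2d$. For bounded $\alpha$ this capacity behaves like the cumulative univariate risk. For $\alpha=\infty$ it is the minimax regret on individual sequences, which can be much larger.

The increase of the order is necessary. For the least favourable $\mu$, the bound is attained up to a factor $\log^{3/2}n$ for every convex symmetric class and every $d$. For an arbitrary class, the cumulative risk per component is at least $1-e^{-1}$ times the minimax regret as $d\to\infty$. For H\"older classes, the risk for the least favourable $\mu$ has the exact order
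\[
 \begin{cases}
 d\,n^{-2r/(2r+1)} & \text{if } r>1/2,\\
 d\,n^{-1/2}\log(1+\min(d,\sqrt n)) & \text{if } r=1/2,\\
 \min\big(d^{2/(2r+1)}n^{-2r/(2r+1)},\ d\,n^{-r}\big) & \text{if } r<1/2.
 \end{cases}
\]
Thus Stone's principle holds on every support and in every dimension if and only if $r>1/2$.

\bigskip

Our upper bound cuts each class into cells, estimates within each product of cells, and aggregates. This three-step scheme is that of Rakhlin, Sridharan and Tsybakov \cite{RST}, and the aggregation rule is the progressive mixture \cite{Cat,YB}. Within a product of cells the risk is an empirical process that is linear in $\ell$, as in the analysis of maximum entropy estimators in \cite{DPS}. It therefore splits over the coordinates, although the components need not be identifiable. To reach the finite order $2d$ we use a posterior sample, whose mutual information with the data is at most $n$ times its risk. This rests on an identity for Gibbs algorithms \cite{ABTRW} and on the information bounds of \cite{RZ}.

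Bounds on the regret by covering and chaining go back to \cite{OH}. Mourtada \cite{Mo} characterizes the Gaussian regret by covering numbers and local widths, and compares it with the redundancy. The threshold $r=1/2$ is known as a limitation of minimum contrast estimators \cite{BM}. Here it affects every estimator in a well-specified model.

Notation is fixed in Section \ref{sec:not}. Section \ref{sec:main} states the upper and lower bounds, Section \ref{sec:adapt} treats adaptation, and Section \ref{sec:ex} returns to the simplex. Section \ref{sec:app} collects facts about a single class. The proofs are in Sections \ref{sec:prelim} to \ref{sec:proofadapt}.

\section{Notation}\label{sec:not}

The letters $C,c$ denote positive absolute constants that may change from line to line. A subscript shows any dependence on a parameter. We write $Pg=\int g\,dP$. The Kullback-Leibler divergence is $\kl{f}{g}$, and $\ci$ denotes mutual information.

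A \emph{class} is a nonempty set of measurable functions from a measurable space to $[-1,1]$. It is \emph{separable} if its elements are pointwise limits of sequences from one countable subset. Given a reference probability $\nu$ and a bounded function $u$, we set
\[
 \psi(u)=\log\int e^u\,d\nu,\qquad f_u=e^{u-\psi(u)},\qquad p_u(y_1,\dots,y_n)=\prod_{j=1}^nf_u(y_j).
\]
The reference measure will be clear from the context.

Let $\cl_1,\dots,\cl_d$ be classes on $\cx_1,\dots,\cx_d$, and let $\mu$ be a probability on $\prod_i\cx_i$. A function on $\cx_i$ is also viewed as a function on the product, and we write $\ell=\sum_i\ell_i$. The minimax risk is
\[
 R_n(\mu)=\inf_{\hat f}\ \sup_{\ell_1\in\cl_1,\dots,\ell_d\in\cl_d}\E\,\kl{f_\ell}{\hat f},
\]
where $\hat f$ is any density built from $n$ independent observations with law $f_\ell\,\mu$. When all the classes equal $\cl$, we put $R^*_n(\cl,d)=\sup_\mu R_n(\mu)$.

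\begin{defi}\label{def:cap}
For $\alpha\in[2,\infty]$, the capacity of order $\alpha$ of a class $\cl$ on $\cx$ is
\[
 \cc_{n,\alpha}(\cl)=\sup_{\nu,\pi}\ \log\int_{\cx^n}\Big(\sum_u\pi(u)\,p_u^\alpha\Big)^{1/\alpha}d\nu^{\otimes n}.
\]
Here $\nu$ ranges over the probabilities on $\cx$ and $\pi$ over the finitely supported probabilities on $\cl$. For $\alpha=\infty$ the integrand is the maximum of $p_u$ over the support of $\pi$.
\end{defi}

For fixed $\nu$, and up to the factor $\alpha/(\alpha-1)\in[1,2]$, this is the R\'enyi capacity. It equals the minimax redundancy measured in R\'enyi divergence of order $\alpha$ \cite{Sib,Nak}. For $\alpha=\infty$ it is Shtarkov's minimax regret \cite{Sht}. We have $0\le\cc_{n,\alpha}\le2n$. By the Jensen and Minkowski inequalities, $\cc_{n,\alpha}$ is non-decreasing in $\alpha$ and in $n$.

The uniform entropy $H(t)$ of $\cl$ is the logarithm of the largest size of a subset which is $t$-separated for some probability $Q$. By this we mean that $\Var_Q(u-v)>t^2$ for distinct $u,v$ in the subset. A maximal $t$-separated subset is a $t$-net.

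For $r>0$, let $k$ be the largest integer strictly below $r$. The H\"older ball $\ch_r$ consists of the functions on $[0,1]$ with $|u^{(j)}|\le1$ for $0\le j\le k$ and $|u^{(k)}(x)-u^{(k)}(y)|\le|x-y|^{r-k}$. For an integer $r\ge1$, let $\cv_r\supset\ch_r$ consist of the functions with $|u|\le1$ such that $u^{(r-1)}$ is right-continuous with total variation at most one. These classes are separable and satisfy
\begin{equation}\label{eq:ent}
 H(t)\le A_r\,t^{-1/r},
\end{equation}
with $A_r$ locally bounded in $r$, see \cite{BiSo} and \cite[Section 2.7]{VW}.

\section{Minimax risk of the log-additive model}\label{sec:main}

The following theorem, proved in Section \ref{sec:proofup}, is our main result.

\begin{theo}\label{theo:up}
Let $n,d\ge1$, let $\cl_1,\dots,\cl_d$ be any classes, and let $\mu$ be any probability on $\prod_i\cx_i$.
\begin{enumerate}
\item[(i)] We have
\[
 R_n(\mu)\le\frac Cn\sum_{i=1}^d\big(1+\cc_{n,2d}(\cl_i)\big).
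\]
\item[(ii)] If the classes are separable, there is an estimator $\hat f$ such that, whatever the density $f^0$ of the observations with respect to $\mu$,
\[
 \E\,\kl{f^0}{\hat f}\le\inf_\ell\kl{f^0}{f_\ell}+\frac Cn\sum_{i=1}^d\big(1+\cc_{n,\infty}(\cl_i)\big).
\]
\end{enumerate}
\end{theo}

\begin{rem}
The densities of the model may range from $e^{-2d}$ to $e^{2d}$, and their marginals may be far from those of $\mu$. Neither fact affects the constant. Components bounded by an integer $\kappa$ are handled by repeating the coordinate $\kappa$ times, see Theorem \ref{theo:adapt}.
\end{rem}

We next show that the capacity is the right univariate quantity.

\begin{theo}\label{theo:low}
\leavevmode
\begin{enumerate}
\item[(i)] If $\cl$ is convex and $\cl=-\cl$, then for all $n\ge2$ and $d\ge1$,
\[
 c\,\frac{1+\cc_{n,2d}(\cl)}{\log^{3/2}n}\le 1+\frac nd\,R^*_n(\cl,d)\le C\big(1+\cc_{n,2d}(\cl)\big).
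\]
\item[(ii)] For every class $\cl$ and every $n\ge1$,
\[
 \liminf_{d\to\infty}\frac1d\sum_{k=0}^{n-1}R^*_k(\cl,d)\ge(1-e^{-1})\,\cc_{n,\infty}(\cl).
\]
\end{enumerate}
\end{theo}

\begin{rem}
By Theorem \ref{theo:up}, the normalized sum in (ii) is at most $C\sum_{k=1}^n(1+\cc_{k,\infty})/k$ for every $d$. This matches the lower bound up to a constant when $\cc_{n,\infty}$ is of the order of a positive power of $n$. We do not know whether the logarithm in (i) can be removed.
\end{rem}

For smoothness classes there is no gap. With $b=\min(d,n^r)$, set
\begin{equation}\label{eq:phi}
 \varphi_r(n,d)=n^{-2r/(2r+1)}\times
 \begin{cases}
 1 & \text{if } r>1/2,\\
 \log(1+b) & \text{if } r=1/2,\\
 b^{(1-2r)/(2r+1)} & \text{if } r<1/2.
 \end{cases}
\end{equation}

\begin{theo}\label{theo:rate}
For every $r>0$ and all $n,d\ge1$,
\[
 c_r\,d\,\varphi_r(n,d)\le R^*_n(\ch_r,d)\le C_r\,d\,\varphi_r(n,d).
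\]
The same bounds hold for $\cv_r$ when $r$ is an integer.
\end{theo}

\begin{rem}
The least favourable measures differ in the three regimes. For $r>1/2$ the coordinates are independent, so dependence costs at most a constant factor. For $r<1/2$ they coincide within blocks of size about $b$. For $r=1/2$ each block is carried by a random finite subset of a cube.

The upper bound only uses \eqref{eq:ent}. It therefore applies to Gibbs densities with $d$ H\"older potentials of $q$ variables each, with $r/q$ in place of $r$, whatever the overlaps between the potentials.
\end{rem}

\section{Adaptive estimation}\label{sec:adapt}

The estimators of Theorem \ref{theo:up} depend on the classes. Suppose now that we only have, for each $i$, a list $(\cl_{i,k},\,k\ge1)$ of separable classes. Consider functions of the form
\begin{equation}\label{eq:sparse}
 \ell=\sum_{i\in S}\kappa_iu_i,\qquad u_i\in\cl_{i,k_i},
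\end{equation}
where $S\subset\{1,\dots,d\}$ has $s\ge1$ elements and $\kappa_i,k_i$ are positive integers. Put $\kappa=\sum_{i\in S}\kappa_i$.

\begin{theo}\label{theo:adapt}
There is an estimator $\hat f$, depending only on $\mu$ and on the lists, such that for every density $f^0$ and every $\ell$ as in \eqref{eq:sparse},
\[
 \E\,\kl{f^0}{\hat f}\le\kl{f^0}{f_\ell}+\frac Cn\Big(s\log\frac{ed}s+\sum_{i\in S}\Big[\log k_i+\kappa_i\big(1+\cc_{n,\alpha}(\cl_{i,k_i})\big)\Big]\Big).
\]
Here $\alpha=2\kappa$ if $f^0=f_\ell$, and $\alpha=\infty$ otherwise.
\end{theo}

\begin{cor}\label{cor:adapt}
For every probability $\mu$ on $[0,1]^d$ there is an estimator $\hat f$ with the following property. Let $\ell=\sum_{i\in S}\kappa_iu_i$, with $u_i$ in $\ch_{r_i}$ or in $\cv_{r_i}$. If $r_i>1/2$ for all $i\in S$, then for every density $f^0$,
\[
 \E\,\kl{f^0}{\hat f}\le\kl{f^0}{f_\ell}+C\,\frac{s\log(ed/s)}n+\sum_{i\in S}C_{r_i}\kappa_i\,n^{-2r_i/(2r_i+1)}.
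\]
If $f^0=f_\ell$, the bound holds for all $r_i>0$ with $\varphi_{r_i}(n,\kappa)$ in place of $n^{-2r_i/(2r_i+1)}$.
\end{cor}

\section{Example: random truncation model}\label{sec:ex}

Let $\mu$ be uniform on $\triangle$. For fixed $d$, Corollary \ref{cor:adapt} gives the rate $\sum_in^{-2r_i/(2r_i+1)}$ in expectation, adaptively, for all $r_i>0$. For $r_i>1/2$ the constants do not depend on $d$. For instance, components in $\cv_1$, which may be discontinuous, are estimated with risk $Cdn^{-2/3}$. Consistency then only requires $d=o(n^{2/3})$.

The classes of \cite{BDDF} are also covered. They are defined by bounds on $\|u\|_\infty$ and on $\int_0^1u^{(r)}(x)^2x^{i-1}(1-x)^{d-i}dx$. Let $r>d/2$ be an integer, and cut $[0,1]$ at distances $2^{-j}$ from its endpoints. On a piece of length of order $2^{-j}$, rescaled to unit length, $u$ is a bounded polynomial plus an element of a Sobolev ball of radius $O(2^{-j(r-d/2)})$. After $O(\log(1/t))$ cuts, Taylor's formula shows that $u$ is within $t$ of a polynomial on each end piece. Adding the entropies of the pieces gives \eqref{eq:ent}, with a constant depending on $r$ and $d$. Theorem \ref{theo:adapt} and Corollary \ref{cor:poly} then give the rate of \cite{BDDF}, in expectation.

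Two questions are left open. Our lower bounds concern the least favourable $\mu$, so they do not give the exact dependence on $d$ for the simplex itself. Also, we do not provide efficient algorithms for our estimators.

\section{Appendix: capacity and entropy of a single class}\label{sec:app}

\subsection{Empirical and true variances}

Let $Y_1,Y_1',\dots,Y_m,Y_m'$ be independent with law $P$, and set
\[
 v_m(g)=\frac1m\sum_{j=1}^m\big(g(Y_j)-g(Y_j')\big)^2,\qquad v(g)=\E\,v_m(g)=2\Var_P(g).
\]
If $Q$ is the empirical measure of the $2m$ points, then
\begin{equation}\label{eq:pair}
 v_m(g)\le4\Var_Q(g).
\end{equation}
The next lemma is a variant of \cite[Theorem 11.2]{GKKW}.

\begin{lem}\label{lem:norm}
Let $\cl$ be a countable class, $u_0\in\cl$ and $\delta>0$. With suprema over $g\in\cl-u_0$, both $\E\sup(v(g)-8v_m(g))$ and $\E\sup(v_m(g)-8v(g))$ are at most $64\delta^2+72H(\delta)/m$.
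\end{lem}

\begin{proof}
Let $\tilde v_m$ be built from an independent copy of the sample. By Jensen's inequality and symmetry, both quantities are at most $\E\sup(\tilde v_m(g)-8v_m(g))$. Take a $\delta$-net of $\cl-u_0$ for the empirical measure of all $4m$ points. If $g'$ is the element closest to $g$, then $v_m(g-g')+\tilde v_m(g-g')\le8\delta^2$. Hence
\[
 \tilde v_m(g)-8v_m(g)\le2\big(\tilde v_m(g')-2v_m(g')\big)+64\delta^2.
\]
Exchange the $j$-th pairs of the two samples according to independent random signs $\varepsilon_j$. This changes neither the law of the samples nor the net. Then $m(\tilde v_m(g')-2v_m(g'))$ becomes a sum of terms $\frac32\varepsilon_j(\tilde a_j-a_j)-\frac12(\tilde a_j+a_j)$, with $a_j,\tilde a_j\in[0,16]$. For $\lambda=1/36$, the Laplace transform of such a term is at most
\[
 \exp\big(\tfrac98\lambda^2(\tilde a_j-a_j)^2-\tfrac12\lambda(\tilde a_j+a_j)\big)\le1.
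\]
So the expected maximum of the sum over the net is at most $36H(\delta)$.
\end{proof}

\subsection{Bounds between entropy and capacity}

\begin{lem}\label{lem:entcap}
Let $\Gamma=1+\cc_{n,2}(\cl)$ and $\delta^2=120\,\Gamma/n$. Then $H(\delta)\le2\Gamma$.
\end{lem}

\begin{proof}
Write $\cc=\cc_{n,2}(\cl)$ and $M=\lfloor4e^{2\cc}\rfloor+1$, so that $M\le e^{2\Gamma}$. Suppose that $M$ elements of $\cl$ are $\delta$-separated for some $\nu$, and take $\nu$ as reference measure. Along the segment between two of them, $u$ and $v$, the second derivative of $\psi$ is at least $e^{-2}\Var_\nu(u-v)$. Since $8e^2\le60$, we get
\[
 \int\min(p_u,p_v)\le\int\sqrt{p_up_v}=\exp\Big(n\psi\big(\tfrac{u+v}2\big)-n\,\tfrac{\psi(u)+\psi(v)}2\Big)\le e^{-n\delta^2/60}\le\frac1M.
\]
We have $\max_up_u\ge\sum_up_u-\sum_{\{u,v\}}\min(p_u,p_v)$, so $\int\max_up_u\ge M/2$. Taking $\pi$ uniform in Definition \ref{def:cap} gives $e^\cc\ge\sqrt M/2$. This contradicts the choice of $M$.
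\end{proof}

\begin{lem}\label{lem:capent}
Let $\delta>0$ and let $J\ge0$ be an integer. Set $\delta_j=2^{-j}\delta$ and $\eta=\delta_J$. Then
\[
 \cc_{n,\alpha}(\cl)\le C\Big(n\delta^2+H(\delta)+\sqrt n\sum_{j=1}^J\delta_j\sqrt{H(\delta_j)}+\min(\alpha n\eta^2,\,n\eta)\Big).
\]
\end{lem}

\begin{proof}
Fix $\nu$ and $\pi$, and split the support of $\pi$ into at most $e^{H(\delta)}$ cells of radius $\delta$ for $\Var_\nu^{1/2}$. By the triangle inequality in $L^\alpha(\pi)$, at the cost of the term $H(\delta)$ we may assume that there is a single cell. Let $u_0$ be its center and $P=f_{u_0}\nu$. Then $g=u-u_0$ satisfies $\Var_P(g)\le e^2\delta^2$ on the cell. By Jensen's inequality, $p_u/p_{u_0}\le\exp\sum_j(g(y_j)-Pg)$.

Let $Y_j,Y_j'$ be independent with law $P$, and set $t_u=(g(Y_j)-g(Y_j'))_{j\le n}\in\R^n$. Let $\xi$ be an independent standard Gaussian vector and $\gamma=1/\E|\xi_1|$. The map $h\mapsto\|e^h\|_{L^\alpha(\pi)}$ is convex, so symmetrization gives
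\[
 \int\|p_u\|_{L^\alpha(\pi)}\,d\nu^{\otimes n}\le\E\,e^{F(\xi)},\qquad F(\xi)=\log\big\|e^{\gamma\xi\cdot t_u}\big\|_{L^\alpha(\pi)}.
\]
Let $W=\max_u|t_u|^2$. As $F$ is $\gamma\sqrt W$-Lipschitz, Gaussian concentration gives $\log\E_\xi e^F\le\E_\xi F+\gamma^2W/2$.

By \eqref{eq:pair}, the set $\{t_u\}$ has Euclidean $2\delta_j\sqrt n$-nets with at most $e^{H(\delta_j)}$ elements. Write $t_u=t_u'+h_u$, with $t_u'$ in the last net and $|h_u|\le2\eta\sqrt n$. Chaining through the nets gives
\[
 \E_\xi\max_u\xi\cdot t_u'\le C\sqrt{WH(\delta)}+C\sqrt n\sum_{j=1}^J\delta_j\sqrt{H(\delta_j)}.
\]
The remaining term $\E_\xi\log\|e^{\gamma\xi\cdot h_u}\|_{L^\alpha(\pi)}$ is at most $2\gamma^2\alpha n\eta^2$ by Jensen's inequality. It is also at most $2\gamma n\eta$ by the Cauchy-Schwarz inequality.

Since $\sqrt{WH(\delta)}\le W+H(\delta)$, it remains to bound $\log\E e^{CW}$. The variable $Z=W/16$ is a maximum of sums of independent terms with values in $[0,1]$. It is therefore self-bounding, and $\log\E e^{\lambda Z}\le(e^\lambda-1)\E Z$ for $\lambda>0$ \cite[Theorem 6.12]{BLM}. Finally, $\E W\le C(n\delta^2+H(\delta))$ by Lemma \ref{lem:norm}.
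\end{proof}

\begin{cor}\label{cor:poly}
If $H(t)\le At^{-1/r}$ for $1/n\le t\le1$, then $1+\cc_{n,2d}(\cl)\le C_{A,r}\,n\,\varphi_r(n,d)$. For $r>1/2$ the same bound holds for $1+\cc_{n,\infty}(\cl)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:capent} with $\delta=n^{-r/(2r+1)}$ and $\eta\in[\eta_0,2\eta_0)$. For $r>1/2$ take $\eta_0=1/n$. The sum is then of the order of its first term.

For $r\le1/2$ take $\eta_0=(nb^2)^{-r/(2r+1)}$, with $b$ as in \eqref{eq:phi}. If $b=n^r$ then $\eta_0=1/b$. So for both values of $b$ the last term is at most
\[
 Cbn\eta_0^2=Cn^{1/(2r+1)}b^{(1-2r)/(2r+1)}.
\]
For $r<1/2$ the sum contributes $C_{A,r}\sqrt n\,\eta_0^{1-1/(2r)}$, which has the same order. For $r=1/2$ it contributes at most $\frac12\log_2b$ terms of size $\sqrt{An}$.
\end{proof}

\section{Preliminary elements for the proof of Theorem \ref{theo:up}}\label{sec:prelim}

In this section $\X=(X^1,\dots,X^m)$ is a sample and $P_m$ is its empirical measure. We first recall the progressive mixture rule.

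\begin{lem}[\cite{Cat,YB}]\label{lem:agg}
Let $(g_k)$ be countably many positive densities, with weights $w_k>0$ of sum at most one. There is a mixture $\hat f$ of the $g_k$, depending on $\X$, such that for every density $f^0$ of the observations,
\[
 \E\,\kl{f^0}{\hat f}\le\inf_k\Big(\kl{f^0}{g_k}+\frac{\log(1/w_k)}{m+1}\Big).
\]
\end{lem}

One takes for $\hat f$ the average of the Bayes predictive densities after $0,1,\dots,m$ observations. The next lemma controls one coordinate of the empirical process.

\begin{lem}\label{lem:one}
Let $\X$ have law $P^{\otimes m}$, with $P$ arbitrary, and fix $\ell_i\in\cl_i$. Let $U$ be a random element of a finite subset of $\cl_i$. For $\alpha\in[2,\infty)$,
\[
 m\,\E(P_m-P)(U-\ell_i)\le\cc_{m,\alpha}(\cl_i)+\frac{\ci(U;\X)}\alpha+4m\,\E\Var_P(U-\ell_i).
\]
For $\alpha=\infty$ this holds without the information term, and the subset may be countable.
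\end{lem}

\begin{proof}
Let $P_i$ be the $i$-th marginal of $P$, and take the reference probability $\nu$ proportional to $e^{-\ell_i}P_i$. Then $P_i=f_{\ell_i}\nu$. For $u\in\cl_i$ and $g=u-\ell_i$, the likelihood ratio of the $i$-th coordinates is
\[
 L_u=\frac{p_u}{p_{\ell_i}}(X_i^1,\dots,X_i^m)=\exp\big(mP_mg-m\log Pe^g\big).
\]
Since $|g-Pg|\le4$ and $e^y\le1+y+4y^2$ for $y\le4$, we have $\log Pe^g\le Pg+4\Var_P(g)$. It thus suffices to bound $\E\log L_U$. Let $\pi$ be the law of $U$. The Donsker-Varadhan inequality, applied conditionally on $\X$, gives
\[
 \E\log L_U\le\frac{\ci(U;\X)}\alpha+\E\log\Big(\sum_u\pi(u)L_u^\alpha\Big)^{1/\alpha}.
\]
By Jensen's inequality the last term is at most $\cc_{m,\alpha}(\cl_i)$. For $\alpha=\infty$, use $L_U\le\sup_uL_u$ and monotone convergence.
\end{proof}

We now put a finitely supported prior $\pi$ on $\theta=(\ell_1,\dots,\ell_d)$. Given $\theta$, the sample $\X$ is drawn from $P_\theta=f_\ell\,\mu$. Given $(\theta,\X)$, the tuple $\theta'=(\ell_1',\dots,\ell_d')$ is drawn from the posterior $\pi(\cdot\,|\X)$.

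\begin{lem}\label{lem:post}
The risk $\Delta=\E\,\kl{f_\ell}{f_{\ell'}}$ of the posterior sample satisfies
\[
 \Delta\le\frac2m\sum_{i=1}^d\cc_{m,2d}(\cl_i)+8\sum_{i=1}^d\E\Var_{P_\theta}(\ell_i'-\ell_i).
\]
\end{lem}

\begin{proof}
The pairs $(\theta,\X)$ and $(\theta',\X)$ have the same law. Hence $\E\psi(\ell')=\E\psi(\ell)$ and $\E P_m\ell'=\E P_m\ell$. As $\kl{f_\ell}{f_{\ell'}}=P_\theta(\ell-\ell')-\psi(\ell)+\psi(\ell')$, we get
\begin{equation}\label{eq:lin}
 \Delta=\E(P_m-P_\theta)(\ell'-\ell)=\E(P_m-P_\theta)\ell'.
\end{equation}

We claim that $\ci(\theta';\X\,|\,\theta)\le m\Delta$. Let $\tilde\X$ be a second sample from $P_\theta$, independent of $(\X,\theta')$ given $\theta$. The law of $\theta'$ given $\theta$ is the conditional mean of $\pi(\cdot\,|\tilde\X)$. By Jensen's inequality,
\[
 \ci(\theta';\X\,|\,\theta)\le\E\big[\log\pi(\theta'|\X)-\log\pi(\theta'|\tilde\X)\big].
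\]
Bayes' formula reads
\[
 \log\pi(\theta'|\X)=\log\pi(\theta')+mP_m\ell'-m\psi(\ell')-\log\bar p(\X),
\]
where $\bar p$ is the marginal density of $\X$. The samples $\X$ and $\tilde\X$ have the same law, so the terms in $\bar p$ cancel in expectation. What remains is $m\E(P_m-P_\theta)\ell'$, which equals $m\Delta$ by \eqref{eq:lin}. This proves the claim.

Apply Lemma \ref{lem:one} conditionally on $\theta$, with $U=\ell_i'$ and $\alpha=2d$. By data processing, $\ci(\ell_i';\X\,|\,\theta)\le m\Delta$. Summing over $i$ and using \eqref{eq:lin}, we obtain
\[
 m\Delta\le\sum_i\cc_{m,2d}(\cl_i)+d\,\frac{m\Delta}{2d}+4m\sum_i\E\Var_{P_\theta}(\ell_i'-\ell_i).
\]
As $\Delta$ is finite, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{theo:up}}\label{sec:proofup}

If $n<4$ we take $\hat f=1$ and use $|\log f_\ell|\le2d$. Otherwise let $m=\lfloor n/4\rfloor$, and extract three disjoint samples $\X_1,\X_2,\X_3$ of sizes $2m,m,m$. Put $\Gamma_i=1+\cc_{m,2}(\cl_i)$ and $\delta_i^2=120\,\Gamma_i/m$. Note that $\Gamma_i\le1+\cc_{n,\alpha}(\cl_i)$ for every $\alpha\ge2$.

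\subsection{Construction of the cells}

The variances in Lemma \ref{lem:post} need not be small, because errors in different components may cancel. We make them small by restricting each component to a cell.

Suppose that the classes are countable and enumerated, so that all choices below are measurable. Select greedily a maximal $\delta_i$-separated subset of $\cl_i$ for the empirical measure of the $i$-th coordinates of $\X_1$. Assign each function to a nearest selected one. By Lemma \ref{lem:entcap}, this splits $\cl_i$ into at most $e^{2\Gamma_i}$ cells. Let $K_i(\ell_i)$ be the cell containing $\ell_i$.

By \eqref{eq:pair}, $v_m(u-\ell_i)\le16\delta_i^2$ for $u\in K_i(\ell_i)$. Therefore Lemma \ref{lem:norm} gives, for each fixed $\ell_i$ and each law $P$ of the observations,
\begin{equation}\label{eq:cell}
 \E\sup_{u\in K_i(\ell_i)}\Var_P(u-\ell_i)\le C\,\Gamma_i/m.
\end{equation}

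There are at most $\exp(2\sum_i\Gamma_i)$ products of cells. For each product $z$ we will build a density $\hat f_z$ from $(\X_1,\X_2)$. We then apply Lemma \ref{lem:agg} to $\X_3$, with uniform weights. If $Z$ is the product containing a given tuple $(\ell_1,\dots,\ell_d)$, the resulting estimator satisfies
\begin{equation}\label{eq:aggcell}
 \E\,\kl{f^0}{\hat f}\le\E\,\kl{f^0}{\hat f_Z}+\frac2m\sum_i\Gamma_i.
\end{equation}

\subsection{Proof of (i)}

Fix a finitely supported prior on $\theta=(\ell_1,\dots,\ell_d)$, and build the cells from the finitely many functions involved. Let $\hat f_z$ be the conditional mean of $f_\ell$ given $\X_1$, $\X_2$ and $Z=z$. Set $\hat f_z=1$ if the prior gives no mass to $z$.

Draw $\theta'$ from the law of $\theta$ given $(\X_1,\X_2,Z)$. By convexity, $\E\,\kl{f_\ell}{\hat f_Z}\le\E\,\kl{f_\ell}{f_{\ell'}}$. The variable $Z$ is a function of $(\theta,\X_1)$. So, conditionally on $(\X_1,Z)$, the triple $(\theta,\X_2,\theta')$ is as in Lemma \ref{lem:post}. Moreover $\ell_i'\in K_i(\ell_i)$ almost surely. Combining Lemma \ref{lem:post} with \eqref{eq:cell} and \eqref{eq:aggcell}, both applied conditionally on $\theta$, we bound the Bayes risk of $\hat f$ by
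\[
 \frac Cm\sum_i\big(\Gamma_i+\cc_{m,2d}(\cl_i)\big)\le\frac Cn\sum_i\big(1+\cc_{n,2d}(\cl_i)\big).
\]

It remains to pass from Bayes risks to the minimax risk. The estimator $\hat f$ takes values in $[e^{-2d},e^{2d}]$. Viewed as functions of the sample and of the evaluation point, the estimators with values in this interval form a convex weakly compact subset of $L^2(\mu^{\otimes(n+1)})$. On this set the Bayes risk is convex and norm continuous, hence weakly lower semicontinuous. It is also affine in the prior. Under these conditions the minimax theorem of \cite{Fan} allows us to exchange the infimum over estimators and the supremum over finitely supported priors. This proves (i).

\subsection{Proof of (ii)}

By separability and dominated convergence we may assume that the classes are countable. Let $\hat\ell_z$ maximize $P_m\ell-\psi(\ell)$ over the product $z$ up to an error $1/m$, where $P_m$ is the empirical measure of $\X_2$. Set $\hat f_z=f_{\hat\ell_z}$. Let $P=f^0\mu$ and fix $\ell$ with $\kl{f^0}{f_\ell}<\infty$. Since $\ell$ competes in the maximization over $Z$,
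\[
 \kl{f^0}{\hat f_Z}-\kl{f^0}{f_\ell}\le\sum_i(P_m-P)(\hat\ell_{Z,i}-\ell_i)+\frac1m.
\]
Apply Lemma \ref{lem:one} with $\alpha=\infty$, conditionally on $\X_1$. By \eqref{eq:cell}, the $i$-th term has mean at most $(\cc_{m,\infty}(\cl_i)+C\Gamma_i)/m$. We conclude with \eqref{eq:aggcell}. \qed

\section{Proofs of Theorems \ref{theo:low} and \ref{theo:rate}}\label{sec:prooflow}

The upper bounds follow from Theorem \ref{theo:up} and Corollary \ref{cor:poly}. We prove the lower bounds.

\subsection{Lower bounds from cubes}

We need a version of Assouad's lemma for approximate cubes.

\begin{lem}\label{lem:cube}
There is an absolute constant $c_0>0$ with the following property. Let $\mu$ be uniform on $N\ge c_0^{-2}$ points. Let $\varepsilon$ be uniform on $\{-1,1\}^N$, viewed as a function on these points. Suppose that $0<\tau\le c_0$, that $n\tau^2\le c_0N$, and that functions $g_\varepsilon$ satisfy
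\[
 \|g_\varepsilon\|_\infty\le1,\qquad\E\|g_\varepsilon-\tau\varepsilon\|_{L^2(\mu)}^2\le c_0^2\tau^2.
\]
Then the Bayes risk for estimating $f_{g_\varepsilon}$ from $n$ observations is at least $\tau^2/128$.
\end{lem}

\begin{proof}
Write $g=g_\varepsilon$, and let $\X$ be the sample. We have $\E\|g\|_2^2\le4\tau^2$ and $\kl{f_g}{1}\le\frac{e^2}2\|g\|_2^2$. Hence
\[
 \sum_j\ci(\varepsilon_j;\X)\le\ci(\varepsilon;\X)\le15n\tau^2\le15c_0N.
\]
By Pinsker's inequality, any estimate of $\varepsilon$ has an expected proportion of errors at least $(1-\sqrt{30c_0})/2$. This is at least $1/4$ for small $c_0$. Applied to the sign of $\hat f-1$, it gives $\E\|\hat f-1-\tau\varepsilon\|_1\ge\tau/4$ for every estimator $\hat f$.

Taylor's formula gives $\|f_g-1-g\|_1\le|\mu g|+C\|g\|_2^2$, and $\E|\mu g|\le c_0\tau+\tau/\sqrt N$. So $\E\|f_g-1-\tau\varepsilon\|_1\le Cc_0\tau\le\tau/8$ for small $c_0$. Thus $\E\|\hat f-f_g\|_1\ge\tau/8$, and Pinsker's inequality ends the proof.
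\end{proof}

Suppose that such a family has been built with $s\le d$ coordinates. Take $\lfloor d/s\rfloor$ independent copies of the reference measure and of the prior, and make the other coordinates constant. The Bayes predictive density is then a product, so the Bayes risks add. This gives
\begin{equation}\label{eq:blocks}
 R^*_n(\cl,d)\ge c\,(d/s)\,\tau^2.
\end{equation}

Let $V(t)$ be the supremum of the integers $N$ for which the restrictions of $\cl$ to some $N$ points $x^1,\dots,x^N$ contain $[-t,t]^N$. On the diagonal points $(x^j,\dots,x^j)\in\cx^s$, sums of $s$ elements of $\cl$ realize every $\tau\varepsilon$ with $\tau\le st$. By \eqref{eq:blocks}, if $V(t)\ge c_0^{-2}$, then
\begin{equation}\label{eq:diag}
 R^*_n(\cl,d)\ge c\,\frac ds\,\min\Big(s^2t^2,\ \frac{V(t)}n,\ 1\Big),\qquad1\le s\le d.
\end{equation}
Rounding down shows that $s$ need not be an integer here.

\subsection{Proof of Theorem \ref{theo:low} (i)}

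Mendelson and Vershynin \cite[Theorem 1]{MV} prove the following for a class bounded by one and $0<t<1$. Under any probability, a set which is $t$-separated in $L^2$ has at most $(2/t)^{C\,\mathrm{vc}(ct)}$ elements, where $\mathrm{vc}$ is the shattering dimension.

Let $\cl$ be convex and symmetric, and suppose that functions $u_\varepsilon$ shatter $N$ points with margin $t$. The functions $(u_\varepsilon-u_{-\varepsilon})/2\in\cl$ have signs $\varepsilon$ and absolute values at least $t/2$ on these points. By the separation theorem, their convex hull contains $[-t/2,t/2]^N$. So there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:MV}
 H(C_1t)\le C\,V(t)\log(2/t),\qquad0<t\le1.
\end{equation}

Let $K=C_2(1+nR^*_n(\cl,d)/d)$. If the absolute constant $C_2\ge1$ is large enough, \eqref{eq:diag} gives
\[
 \min\big(ns^2t^2,\ V(t),\ n\big)\le Ks\qquad\text{for all } t>0,\ s\in[1,d].
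\]
We show that $\cc_{n,2d}\le CK\log^{3/2}n$. This is clear if $2K\ge n$. Otherwise set
\[
 s_*=\min\big(d,\ n/(2K)\big),\qquad t_1=\sqrt{2K/n},\qquad t_*=t_1/\sqrt{s_*}\ge2/n.
\]
For $t\in[t_*,t_1]$, take $s=2K/(nt^2)\in[1,s_*]$. Both $ns^2t^2$ and $n$ exceed $Ks$, so $V(t)\le Ks=2K^2/(nt^2)$.

Apply Lemma \ref{lem:capent} with $\delta=C_1t_1$ and $J=\lfloor\log_2\sqrt{s_*}\rfloor$. By \eqref{eq:MV}, its first two terms are at most $CK\log n$. Each of the $J\le\log_2n$ chaining terms is at most $CK\sqrt{\log n}$. The last term is at most $C\min(dnt_*^2,nt_*)\le CK$. \qed

\subsection{Proof of Theorem \ref{theo:low} (ii)}

By the chain rule, for every $\mu$ and every finitely supported prior, the mutual information between the parameter and $n$ observations is at most $\sum_{k<n}R^*_k(\cl,d)$. We build a random $\mu$ under which the true density concentrates on $n$ hidden points. Here $n$ is fixed, $d\to\infty$, and $\mathsf h$ denotes Shannon entropy.

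\emph{The hidden points.} Fix $\nu$ and a finite subset of $\cl$ for which $T=\log\int\max_up_u\,d\nu^{\otimes n}$ is positive. Let $Q$ have density $e^{-T}\max_up_u$ on $\cx^n$, and let $\hat u(y)$ be the first maximizer in a fixed order. By symmetry, $\rho=\int\log f_{\hat u(y)}(y_j)\,Q(dy)$ does not depend on $j$. As $n\rho-T=\kl{Q}{\nu^{\otimes n}}\ge0$, we have $\rho>0$. Fix $0<\zeta<\rho/2$.

Form a $d\times n$ array with independent rows of law $Q$, and call its columns $Y^1,\dots,Y^n\in\cx^d$. Let $\ell_i$ be the value of $\hat u$ at the $i$-th row. Set $\theta=(\ell_1,\dots,\ell_d)$ and $w_\theta(x)=\prod_if_{\ell_i}(x_i)$.

By the law of large numbers, with probability tending to one, $|\log w_\theta(Y^j)-d\rho|\le d\zeta$ for all $j$. By the pigeonhole principle there are numbers $a_j\ge d(\rho-\zeta)$ such that, with probability $e^{-o(d)}$, we also have $\log w_\theta(Y^j)\in[a_j,a_j+1/d]$ for all $j$. We condition the array on both properties. Its density with respect to $\nu^{\otimes nd}$ was $e^{-dT}\prod_jw_\theta(Y^j)$, and is now at most
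\begin{equation}\label{eq:dens}
 \exp\big(nd(\rho+\zeta)-dT+o(d)\big).
\end{equation}

\emph{The reference measure.} Let $N=\lceil e^{d(\rho-2\zeta)}\rceil$, and let $M_1,\dots,M_n$ be uniform on $\{1,\dots,N\}$, independent of each other and of the array. Define $B=(B_{jk},\,j\le n,\,k\le N)$ by $B_{jM_j}=Y^j$, the other entries being independent with law $\nu^{\otimes d}$. The information $\ci(M;B)$ is at most the logarithm of \eqref{eq:dens}. Therefore
\begin{equation}\label{eq:hM}
 \mathsf h(M\,|\,B)\ge d(T-3n\zeta)-o(d).
\end{equation}
Given $B$, let $\mu$ be proportional to $\sum_{j,k}e^{-a_j}\delta_{B_{jk}}$, and take as prior the law of $\theta$ given $B$. An observation is obtained by drawing a label $(j,k)$ with probability proportional to $e^{-a_j}w_\theta(B_{jk})$, and reporting $B_{jk}$. The reported point is sufficient for $\theta$, so we may suppose that the labels are observed.

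\emph{The information.} The $n$ labels $(j,M_j)$ have weights in $[1,e^{1/d}]$. Since $\int w_\theta\,d\nu^{\otimes d}=1$, the other labels have expected total weight at most $nNe^{-d(\rho-\zeta)}=o(1)$. This has two consequences. First, $M$ can be read from $(\theta,B)$ with probability $1-o(1)$, so $\mathsf h(M\,|\,\theta,B)=o(d)$ by Fano's inequality. Second, the observed labels can be coupled with $(J_t,M_{J_t})_{t\le n}$ so that they agree with probability $1-o(1)$. Here the $J_t$ are independent and uniform on $\{1,\dots,n\}$, and independent of $(\theta,B,M)$.

The labels take $e^{O(d)}$ values, so this replacement changes conditional entropies by $o(d)$. Given $B$, the information between $\theta$ and the sample is thus at least
\[
 \sum_A\mathbb P\big(\{J_1,\dots,J_n\}=A\big)\,\mathsf h\big((M_j)_{j\in A}\,|\,B\big)-o(d).
\]
Each $j$ belongs to $\{J_1,\dots,J_n\}$ with probability at least $1-e^{-1}$. By Shearer's inequality, the sum is at least $(1-e^{-1})\mathsf h(M\,|\,B)$. We use \eqref{eq:hM}, let $\zeta\to0$, and take the supremum of $T$. \qed

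\subsection{Proof of Theorem \ref{theo:rate}}

As $\ch_r\subset\cv_r$, it suffices to treat $\ch_r$. Disjoint bumps show that $V(c_rN^{-r})\ge N$ for every $N$. For $1\le s\le b$, take $N\ge c_0^{-2}$ of order $(ns^2)^{1/(2r+1)}$ in \eqref{eq:diag}. We get
\[
 R^*_n(\ch_r,d)\ge c_r\,d\,s^{(1-2r)/(2r+1)}\,n^{-2r/(2r+1)}.
\]
The choice $s=1$ settles the case $r>1/2$, and $s=b$ settles the case $r<1/2$.

Let $r=1/2$ and $s=\min(d,\lfloor n^{1/5}\rfloor)$. If $s$ is below an absolute constant, then so is $b$, and the last bound suffices. So let $s$ be large. Put $L=\lfloor\frac12\log_2s\rfloor$, and choose $N=2^q$ with $sL\sqrt n\le N<2sL\sqrt n$.

Let $\chi(x)=\sin(2\pi x)\mathbf 1_{[0,1]}(x)$ and $\chi_{lk}(x)=\chi(2^lx-k)$. Draw $x^1,\dots,x^N$ independently and uniformly in $[0,1]^s$. For $\varepsilon\in\{-1,1\}^N$ and $i\le s$, set
\[
 u_i=a\sum_{l=q-L+1}^q2^{-l/2}\sum_{k=0}^{2^l-1}\sign(Z_{ilk})\,\chi_{lk},\qquad Z_{ilk}=\sum_{j=1}^N\varepsilon_j\chi_{lk}(x_i^j).
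\]
Level $l$ contributes a function which is bounded by $a2^{-l/2}$ and is $2\pi a2^{l/2}$-Lipschitz. Hence $u_i\in\ch_{1/2}$ if the absolute constant $a$ is small, and $\|u_i\|_\infty\le4as^{1/4}/\sqrt N$. In particular, $g_\varepsilon=\sum_{i\le s}u_i$ is bounded by $4as^{5/4}n^{-1/4}\le4a\le1$.

Fix $\varepsilon$. The summands of $Z_{ilk}$ are independent and symmetric, with a common law that does not depend on $\varepsilon$. With $\lambda=N2^{-l-1}\ge1/2$, we have $\E Z_{ilk}^2=\lambda$ and $\E Z_{ilk}^4\le3\lambda^2+\lambda\le5\lambda^2$. By H\"older's inequality, $\sqrt{\lambda/5}\le\E|Z_{ilk}|\le\sqrt\lambda$. Exchangeability of the summands gives
\[
 \E g_\varepsilon(x^j)=\tau\varepsilon_j,\qquad\tau=\frac{as}N\sum_l2^{l/2}\,\E|Z_{1l0}|,\qquad\frac{asL}{\sqrt{10N}}\le\tau\le\frac{asL}{\sqrt N}.
\]
The variables $u_i(x_i^j)$, $i\le s$, are independent. So for large $s$,
\[
 \Var g_\varepsilon(x^j)\le16a^2s^{3/2}/N\le160\,\tau^2/\sqrt s\le c_0^2\tau^2.
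\]
Averaging over $j$ and $\varepsilon$, we can fix distinct points $x^1,\dots,x^N$ for which the $g_\varepsilon$ satisfy the approximation condition of Lemma \ref{lem:cube}. The choice of $N$ gives $n\tau^2\le a^2N$ and $\tau^2\le a^2sL/\sqrt n\le a^2$, so the lemma applies for small $a$. As $\tau^2\ge a^2sL/(20\sqrt n)$, inequality \eqref{eq:blocks} yields
\[
 R^*_n(\ch_{1/2},d)\ge c\,dL/\sqrt n\ge c\,d\,n^{-1/2}\log(1+b).
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{theo:adapt}}\label{sec:proofadapt}

Fix a configuration $(S,(k_i,\kappa_i)_{i\in S})$. Let $\Phi(x)$ be the vector of length $\kappa$ in which $x_i$ appears $\kappa_i$ times for each $i\in S$. A function $\ell$ as in \eqref{eq:sparse} is a sum of $\kappa$ functions of the coordinates of $\Phi(x)$, each in one of the classes $\cl_{i,k_i}$. Apply both parts of Theorem \ref{theo:up} to the images under $\Phi$ of $\mu$ and of the first $\lceil n/2\rceil$ observations. Composing the two estimators with $\Phi$ gives positive densities with respect to $\mu$. Their excess risks over $f_\ell$ are unchanged, because $f_\ell$ is a function of $\Phi(x)$.

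Give each of these two densities the weight
\[
 w=2^{-s-1}\binom ds^{-1}\prod_{i\in S}\frac1{4k_i^2\kappa_i^2}.
\]
The weights of all configurations sum to at most one, and
\[
 \log(1/w)\le Cs\log(ed/s)+2\sum_{i\in S}(\log k_i+\kappa_i).
\]
Lemma \ref{lem:agg}, applied to the remaining observations, proves the theorem. \qed

\begin{proof}[Proof of Corollary \ref{cor:adapt}]
List the classes $\cv_p$ and $\ch_{p/q}$, for positive integers $p,q$, so that $\ch_{p/q}$ has rank at most $C(p+q)^2$. For $\cv_r$ the result follows from Theorem \ref{theo:adapt} and Corollary \ref{cor:poly}.

For $\ch_r$, take $q=\max(q_r,\lceil\log n\rceil)$ and $r'=\lfloor qr\rfloor/q$. If the integer $q_r$ is large enough, then $r'\ge r/2$ and $\ch_r\subset\ch_{r'}$. By \eqref{eq:ent}, the entropy of $\ch_{r'}$ is at most $A_{r'}t^{-1/r'}\le C_rt^{-1/r}$ for $1/n\le t\le1$. So Corollary \ref{cor:poly} applies to $\ch_{r'}$ with exponent $r$. The logarithm of the rank of $\ch_{r'}$ is at most $C_r(1+\log q)\le C_rn^{1/(2r+1)}$, and is absorbed in the bound.
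\end{proof}

\begin{thebibliography}{99}

\bibitem{ABTRW} G. Aminian, Y. Bu, L. Toni, M. Rodrigues and G. Wornell. An exact characterization of the generalization error for the Gibbs algorithm. \emph{NeurIPS}, 2021.

\bibitem{BB} Y. Baraud and L. Birg\'e. Rho-estimators revisited: general theory and applications. \emph{Ann. Statist.} 46, 2018.

\bibitem{BS} A. Barron and C.-H. Sheu. Approximation of density functions by sequences of exponential families. \emph{Ann. Statist.} 19, 1991.

\bibitem{BM} L. Birg\'e and P. Massart. Rates of convergence for minimum contrast estimators. \emph{Probab. Theory Related Fields} 97, 1993.

\bibitem{BiSo} M. Birman and M. Solomjak. Piecewise-polynomial approximations of functions of the classes $W_p^\alpha$. \emph{Math. USSR Sb.} 2, 1967.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

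\bibitem{BDDF} C. Butucea, J.-F. Delmas, A. Dutfoy and R. Fischer. Fast adaptive estimation of log-additive exponential models in Kullback-Leibler divergence. arXiv:1604.06304, 2016.

\bibitem{Cat} O. Catoni. \emph{Statistical Learning Theory and Stochastic Optimization}. Springer, 2004.

\bibitem{Chen} J. Chen. Estimating a regression function in exponential families by model selection. arXiv:2203.06656, 2022.

\bibitem{CLMQZ} S. Compton, G. Lugosi, J. Mourtada, J. Qian and N. Zhivotovskiy. Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142, 2026.

\bibitem{DPS} M. Dud\'ik, S. Phillips and R. Schapire. Maximum entropy density estimation with generalized regularization and an application to species distribution modeling. \emph{J. Mach. Learn. Res.} 8, 2007.

\bibitem{Fan} K. Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39, 1953.

\bibitem{GKKW} L. Gy\"orfi, M. Kohler, A. Krzy\.zak and H. Walk. \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer, 2002.

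\bibitem{JMR} M. Jirak, A. Meister and A. Rohde. Asymptotic equivalence for nonparametric additive regression. arXiv:2602.10274, 2026.

\bibitem{MV} S. Mendelson and R. Vershynin. Entropy and the combinatorial dimension. \emph{Invent. Math.} 152, 2003.

\bibitem{Mo} J. Mourtada. Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279, 2023.

\bibitem{Nak} B. Nakibo\u{g}lu. The R\'enyi capacity and center. \emph{IEEE Trans. Inform. Theory} 65, 2019.

\bibitem{OH} M. Opper and D. Haussler. Worst case prediction over sequences under log loss. In \emph{The Mathematics of Information Coding, Extraction and Distribution}. Springer, 1999.

\bibitem{RST} A. Rakhlin, K. Sridharan and A. Tsybakov. Empirical entropy, minimax regret and minimax risk. \emph{Bernoulli} 23, 2017.

\bibitem{RWY} G. Raskutti, M. Wainwright and B. Yu. Minimax-optimal rates for sparse additive models over kernel classes via convex programming. \emph{J. Mach. Learn. Res.} 13, 2012.

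\bibitem{RZ} D. Russo and J. Zou. Controlling bias in adaptive data analysis using information theory. \emph{AISTATS}, 2016.

\bibitem{ST} V. Sadhanala and R. J. Tibshirani. Additive models with trend filtering. \emph{Ann. Statist.} 47, 2019.

\bibitem{Sht} Yu. Shtarkov. Universal sequential coding of single messages. \emph{Probl. Inform. Transm.} 23, 1987.

\bibitem{Sib} R. Sibson. Information radius. \emph{Z. Wahrsch. Verw. Gebiete} 14, 1969.

\bibitem{St85} C. Stone. Additive regression and other nonparametric models. \emph{Ann. Statist.} 13, 1985.

\bibitem{St94} C. Stone. The use of polynomial splines and their tensor products in multivariate function estimation. \emph{Ann. Statist.} 22, 1994.

\bibitem{TZ} Z. Tan and C.-H. Zhang. Doubly penalized estimation in additive regression with high-dimensional data. \emph{Ann. Statist.} 47, 2019.

\bibitem{VW} A. van der Vaart and J. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

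\bibitem{VTA} R. Vandermeulen, W. M. Tai and B. Aragam. Breaking the curse of dimensionality in structured density estimation. arXiv:2410.07685, 2024.

\bibitem{YB} Y. Yang and A. Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1999.

\end{thebibliography}

\end{document}
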